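\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{algo}[theo]{Algorithm}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The higher-order Genocchi numbers]{A branched continued fraction for the higher-order Genocchi numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pétréolle, Sokal and Zhu conjectured that the Gandhi polynomials of order $m$, whose values at $1$ are the Genocchi numbers of order $m$, are generated by an explicit $m$-branched Stieltjes continued fraction. We prove this conjecture for every $m$ by mapping the surjective pistols of order $m$ onto the $m$-Dyck paths and computing the total weight of each fiber. The result holds with infinitely many parameters, and implies that a multivariate $q$-analogue of these polynomials is coefficientwise Hankel-totally positive. We also give an integral representation of the Gandhi polynomials of every order $m\geq 2$, from which we derive an asymptotic equivalent of the higher-order Genocchi numbers.
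\end{abstract}

\maketitle

\section*{Notations}
Throughout, $m$ is a positive integer and $M=m+1$. We write $[n]$ for $\{1,\dots,n\}$, and $[k]_q$ for $1+q+\dots+q^{k-1}$. If $p$ is a positive integer, $s_p$ is the element of $[M]$ congruent to $p$ modulo $M$. The imaginary unit is denoted by $\ii$.

\section{Introduction}

The Gandhi polynomials of order $m$ are defined by $\G^{[m]}_1(y)=1$ and
\begin{equation}
\label{eq:gandhi}
\G^{[m]}_{n+1}(y)=(y+1)^{m+1}\,\G^{[m]}_{n}(y+1)-y^{m+1}\,\G^{[m]}_{n}(y).
\end{equation}
The integers $G^{[m]}_{2n+2}=\G^{[m]}_n(1)$, for $n\geq 1$, are the Genocchi numbers of order $m$. For example, they begin with $1,3,17,155,2073$ if $m=1$, and with $1,7,145,6631,566641$ if $m=2$.

Gandhi~\cite{Gandhi} conjectured that the first of these sequences is that of the classical Genocchi numbers, and this was proved by Carlitz~\cite{Carlitz} and by Riordan and Stein~\cite{RS}. Dumont~\cite{Dumont} then showed that it counts the surjective pistols. The numbers of higher order were studied by Han~\cite{Han} and by Domaratzki~\cite{Dom}, and they also count rook placements on boards of higher dimension (see~\cite{HMZ}). For $m=1$, the ordinary generating functions of the numbers and of the polynomials have explicit Stieltjes continued fractions~\cite{Viennot,DR}, of which Han and Zeng~\cite{HZ} gave $q$-analogues.

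Pétréolle, Sokal and Zhu~\cite{PSZ} proposed an extension of these continued fractions to all orders, in terms of the following objects.

\begin{defi}[\cite{PSZ}]
An \emph{$m$-Dyck path} of size $n$ is a sequence of $Mn+1$ nonnegative integers, called heights, that starts and ends with $0$, and in which every step is either a \emph{rise} $h\to h+1$ or a \emph{fall} $h\to h-m$. Let $\D_n$ be the set of these paths. Given $\alpha=(\alpha_h)_{h\geq m}$ and $\gamma\in\D_n$, let $\alpha(\gamma)$ be the product of the weights of the falls of $\gamma$, where a fall from height $h$ has weight $\alpha_h$. The \emph{$m$-Stieltjes--Rogers polynomials} are
$$S^{(m)}_n(\alpha)=\sum_{\gamma\in\D_n}\alpha(\gamma).$$
\end{defi}

Their generating function is the $m$-branched continued fraction
$$\sum_{n\geq0}S_n^{(m)}(\alpha)\,t^n=
\cfrac{1}{1-\alpha_m t\displaystyle\prod_{j_1=1}^m
\cfrac{1}{1-\alpha_{m+j_1}t\displaystyle\prod_{j_2=1}^m
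\cfrac{1}{1-\alpha_{m+j_1+j_2}t\cdots}}}.$$
With the indices written according to their residue modulo $M$, the proposed extension reads as follows.

\begin{conj}[Pétréolle, Sokal and Zhu {\cite[Conjecture 16.1]{PSZ}}]
\label{conj:psz}
For all $m,n\geq1$, we have $y^m\,\G_n^{[m]}(y)=S_n^{(m)}(\alpha)$, where
$$\alpha_{m+Mk+j}=(k+1)(y+k)^{m-j}(y+k+1)^j\qquad(k\geq0,\ 0\leq j\leq m).$$
\end{conj}

For example, if $m=2$ and $y=1$, then $\alpha=(1,2,4,8,12,18,27,\dots)$, and the three paths of $\D_2$ give $1+2+4=7=G_6^{[2]}$.

Our purpose is to prove this conjecture. We obtain it from a finer statement, which holds path by path, about the surjective pistols of order $m$ (for $m=1$, they are those of Dumont with their values halved).

\begin{defi}
\label{defi:pistols}
Let $n\geq 1$. A \emph{surjective pistol} of order $m$ and size $n$ is a surjection $f:[Mn]\to[n]$ such that $f(p)\geq\lceil p/M\rceil$ for all $p$. Let $\PP_n$ be the set of these maps. For $f\in\PP_n$, the set of the \emph{open values} at the position $p\in[Mn]$ is
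$$O_p=\{f(p'):p'<p,\ \lceil p/M\rceil\leq f(p')<n\}.$$
The \emph{height} and the \emph{rank} of $p$ are
$$h_p=M\,|O_p|+M-s_p,\qquad r_p=|\{v\in O_p:v<f(p)\}|.$$
A position $p<Mn$ is \emph{new} if $f(p)\notin O_p\cup\{n\}$, that is, if it is the first occurrence of a value smaller than $n$. By convention, the position $Mn$ is new too.
\end{defi}

Let $a_{h,r}$ and $b_{h,r}$, for $h\geq0$ and $0\leq r\leq\lfloor h/M\rfloor$, be indeterminates. We define the weight of $f\in\PP_n$ as
$$w(f)=\prod_{p\text{ not new}}a_{h_p,r_p}\prod_{p\text{ new}}b_{h_p,r_p},$$
and we set $A_h=\sum_r a_{h,r}$ and $B_h=\sum_r b_{h,r}$.

\begin{theo}
\label{theo:main}
The formula $\varphi(f)=(h_{Mn},h_{Mn-1},\dots,h_1,0)$ defines a surjection $\varphi:\PP_n\to\D_n$. For all $\gamma\in\D_n$, we have
\begin{equation}
\label{eq:fiber}
\sum_{f\in\varphi^{-1}(\gamma)}w(f)=\alpha(\gamma),
\quad\text{where}\quad
\alpha_{h+m}=B_h\,A_{h+1}A_{h+2}\cdots A_{h+m}.
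\end{equation}
In particular, $\sum_{f\in\PP_n}w(f)=S_n^{(m)}(\alpha)$.
\end{theo}

The proof belongs to the method of histories of Françon and Viennot~\cite{FV} and Flajolet~\cite{Flajolet}. The use of one indeterminate for each height and rank follows the master continued fractions of Sokal and Zeng~\cite{SZ}.

To return to the Gandhi polynomials, consider the operator
$$\Delta_qF(x)=\frac{F(1+qx)-F(x)}{1+(q-1)x},$$
which Han and Zeng~\cite{HZ} used in the case $m=1$. Given indeterminates $c_1,\dots,c_M$, let $Q_1(x)=1$ and
$$Q_{n+1}(x)=\Delta_q\bigl((x+c_1)\cdots(x+c_M)\,Q_n(x)\bigr).$$
We put $\mu_0=1$, and $\mu_n=(y+c_1)\cdots(y+c_m)\,Q_n(y)$ for $n\geq1$.

\begin{cor}
\label{cor:q}
Let $y_k=[k]_q+q^ky$. For all $n\geq0$, we have $\mu_n=S_n^{(m)}(\alpha)$, where, for $k\geq0$ and $0\leq j\leq m$,
\begin{equation}
\label{eq:alphaq}
\alpha_{m+Mk+j}=[k+1]_q\prod_{s=1}^{m-j}(y_k+c_s)\prod_{s=M+1-j}^{M}(y_{k+1}+c_s).
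\end{equation}
Moreover, every minor of the Hankel matrix $(\mu_{i+j})_{i,j\geq0}$ is a polynomial in $y,q,c_1,\dots,c_M$ with nonnegative integer coefficients.
\end{cor}

If $q=1$ and $c_1=\dots=c_M=0$, then $Q_n=\G_n^{[m]}$, so Corollary~\ref{cor:q} proves Conjecture~\ref{conj:psz}.

We also determine the growth of these polynomials. For $m=1$, the expression of the Genocchi numbers in terms of the Bernoulli numbers gives $G^{[1]}_{2n}\sim4\,(2n)!/\pi^{2n}$. We do not know of an earlier proof of the following counterpart in higher order.

\begin{theo}
\label{theo:asymptotics}
Fix $m\geq2$ and a real $y>0$, and let $\nu=n+y+\frac1m-\frac12$. As $n\to\infty$,
$$\G_n^{[m]}(y)\sim\frac{M\,(2\pi)^{M/2}}{m^{1/m}\,\Gamma(1/m)\,\Gamma(y+1)^M}\;
\Gamma(M\nu)\left(\frac{\sin(\pi/M)}{\pi}\right)^{M\nu}.$$
\end{theo}

For example, $G^{[2]}_{2n+2}\sim6\pi\,(3n+2)!\,\bigl(\sqrt3/(2\pi)\bigr)^{3n+3}$. For $n=5$, the right-hand side is about $566530$, and the exact value is $566641$.

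In Section~\ref{sec:histories}, we define the histories and associate one with every surjective pistol. In Section~\ref{sec:pistols}, Algorithm~\ref{algo:boxes} builds a surjective pistol out of a history. In Section~\ref{sec:connection}, we check that the two constructions are mutually inverse. Theorem~\ref{theo:main} and Corollary~\ref{cor:q} are deduced in Section~\ref{sec:proof}. Section~\ref{sec:asymptotics} establishes an integral representation of $\G_n^{[m]}(y)$ (Proposition~\ref{prop:integral}), and then Theorem~\ref{theo:asymptotics}.

\section{From the surjective pistols to the histories}
\label{sec:histories}

From now on, $n\geq1$ and we write every path of $\D_n$ in the form $\gamma=(h_{Mn},\dots,h_1,0)$. Its last step is a fall, so $h_1=m$. Both kinds of steps add $1$ to the height modulo $M$, so $h_p\equiv-p\pmod M$. In other words,
\begin{equation}
\label{eq:hk}
h_p=Mk_p+M-s_p,\qquad\text{where }k_p=\lfloor h_p/M\rfloor.
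\end{equation}
In particular $k_1=k_{Mn}=0$. For $p<Mn$, let $\varepsilon_p=1$ if the step $h_{p+1}\to h_p$ is a fall, and $\varepsilon_p=0$ if it is a rise. Thus $h_{p+1}=h_p+M\varepsilon_p-1$, which by Formula~\eqref{eq:hk} is equivalent to
\begin{equation}
\label{eq:k}
k_{p+1}=\begin{cases}
k_p+\varepsilon_p&\text{if }s_p\leq m,\\
k_p+\varepsilon_p-1&\text{if }s_p=M.
\end{cases}
\end{equation}

\begin{defi}
A \emph{history} of size $n$ is a pair $(\gamma,r)$, where $\gamma\in\D_n$ and $r=(r_1,\dots,r_{Mn})$ is a sequence of integers such that $0\leq r_p\leq k_p$ for all $p$. Let $\HH_n$ be the set of the histories of size $n$.
\end{defi}

\begin{lem}
\label{lem:history}
Let $f\in\PP_n$, and let $r$ be the sequence of its ranks. Then $\Phi(f)=(\varphi(f),r)$ is a history. In this history, $k_p=|O_p|$ for all $p$, and a position $p<Mn$ is new if and only if $\varepsilon_p=1$.
\end{lem}

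\begin{proof}
Define $k_p$ as $|O_p|$, and $\varepsilon_p$ as $1$ or $0$ according to whether $p$ is new or not. Formula~\eqref{eq:hk} then holds by Definition~\ref{defi:pistols}. Let $p<Mn$. The set
$$O'_p=(O_p\cup\{f(p)\})\setminus\{n\}$$
has $k_p+\varepsilon_p$ elements. If $s_p\leq m$, then $O_{p+1}=O'_p$. If $p=Mi$, then $i<n$ and $O_{p+1}=O'_p\setminus\{i\}$. In that case $i\in O'_p$, because $f$ takes the value $i$, and cannot take it after the position $Mi$. This proves Formula~\eqref{eq:k}, hence $h_{p+1}=h_p+M\varepsilon_p-1$.

The heights are nonnegative. Since $O_1$ and $O_{Mn}$ are empty, we have $h_1=m$ and $h_{Mn}=0$. So $\varphi(f)\in\D_n$. Finally, $0\leq r_p\leq|O_p|$ by the definition of the rank.
\end{proof}

\begin{rem}
\label{rem:rank}
Suppose that $p$ is not new. If $r_p<k_p$, then $f(p)$ is the $(r_p+1)$-th smallest element of $O_p$. If $r_p=k_p$, then $f(p)=n$.
\end{rem}

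For example, here is an element of $\PP_3$ for $m=2$, with its open values, heights and ranks. Its new positions are $1$, $2$ and $9$.
$$\begin{array}{c|ccc|ccc|ccc}
p&1&2&3&4&5&6&7&8&9\\ \hline
f(p)&2&1&2&3&2&3&3&3&3\\
O_p&\emptyset&\{2\}&\{1,2\}&\{2\}&\{2\}&\{2\}&\emptyset&\emptyset&\emptyset\\
h_p&2&4&6&5&4&3&2&1&0\\
r_p&0&0&1&1&0&1&0&0&0
\end{array}$$
Its path is $\varphi(f)=(0,1,2,3,4,5,6,4,2,0)$.

\section{From the histories to the surjective pistols}
\label{sec:pistols}

A history only records the relative order of the open values. To recover the values themselves, we collect the positions into sets, called \emph{boxes}, and we give a box its value at the last possible moment.

\begin{algo}
\label{algo:boxes}
Let $(\gamma,r)\in\HH_n$. Start with an empty list of boxes. For $p$ from $1$ to $Mn-1$, perform Part I and then Part II.
\begin{enumerate}
\item[I.]
\begin{enumerate}
\item If $\varepsilon_p=1$, insert the box $\{p\}$ into the list so that exactly $r_p$ boxes precede it.
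\item If $\varepsilon_p=0$ and $r_p<k_p$, add $p$ to the $(r_p+1)$-th box.
\item If $\varepsilon_p=0$ and $r_p=k_p$, set $f(p)=n$.
\end{enumerate}
\item[II.] If $p=Mi$ for some integer $i$, remove the first box from the list, and set $f(p')=i$ for all its elements $p'$.
\end{enumerate}
At the end, set $f(Mn)=n$. We denote the resulting map $f$ by $\Psi(\gamma,r)$.
\end{algo}

For example, for the history of Section~\ref{sec:histories}, the list is $(\{1\})$ after Step~$1$, and $(\{2\},\{1\})$ after Step~$2$. At Step~$3$, it becomes $(\{2\},\{1,3\})$, and the box $\{2\}$ leaves with the value $1$. The other box becomes $\{1,3,5\}$ at Step~$5$, and leaves with the value $2$ at Step~$6$. The remaining positions receive the value $3$.

\begin{lem}
\label{lem:algo}
Algorithm~\ref{algo:boxes} is well defined, and $\Psi(\gamma,r)\in\PP_n$.
\end{lem}

\begin{proof}
We show by induction that the list has $k_p$ boxes after $p-1$ steps. This is true for $p=1$. If it is true for some $p<Mn$, then Part~I of Step~$p$ can be performed because $0\leq r_p\leq k_p$, and it leaves $k_p+\varepsilon_p$ boxes. If $s_p=M$, this number is $k_{p+1}+1\geq1$ by Formula~\eqref{eq:k}, so Part~II can be performed too. In both cases, $k_{p+1}$ boxes remain.

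Since $k_{Mn}=0$, the final list is empty, so every position receives exactly one value. For $i<n$, the set $f^{-1}(i)$ is the box removed at Step~$Mi$, which is a nonempty subset of $[Mi]$. As $f(Mn)=n$, it follows that $f\in\PP_n$.
\end{proof}

\section{Connection between $\Phi$ and $\Psi$}
\label{sec:connection}

For $f\in\PP_n$ and $p\in[Mn]$, let $L_p(f)$ be the list of the sets $\{p'<p:f(p')=v\}$, where $v$ runs through $O_p$ in increasing order.

\begin{prop}
\label{prop:bijection}
The maps $\Phi:\PP_n\to\HH_n$ and $\Psi:\HH_n\to\PP_n$ are inverse to each other.
\end{prop}

\begin{proof}
Let $f\in\PP_n$, and run Algorithm~\ref{algo:boxes} on $\Phi(f)$. Suppose that after $p-1$ steps the list is $L_p(f)$ and all the values assigned so far agree with $f$. This is the case for $p=1$. By Lemma~\ref{lem:history} and Remark~\ref{rem:rank}, Rule I(c) applies at Step~$p$ exactly when $f(p)=n$, and Part~I produces the list of the sets $f^{-1}(v)\cap[p]$, where $v$ runs through $O'_p$ in increasing order. If $p=Mi$, the smallest element of $O'_p$ is $i$, so Part~II removes $f^{-1}(i)$ and gives it the value $i$. In all cases the list is now $L_{p+1}(f)$. By induction, $\Psi(\Phi(f))=f$.

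Conversely, let $(\gamma,r)\in\HH_n$ and $f=\Psi(\gamma,r)$. The algorithm never changes the relative order of two boxes, and it removes them from the front of the list, giving them the successive values $1,2,\dots,n-1$. So, at any time, the eventual values of the boxes increase along the list. The box of value $v$ is present after $p-1$ steps if and only if it has been created and $Mv\geq p$, that is, if and only if $v\in O_p$. Hence the list at that time is $L_p(f)$. By the proof of Lemma~\ref{lem:algo}, we obtain $|O_p|=k_p$, so $\varphi(f)=\gamma$ by Formula~\eqref{eq:hk}. In each of the Rules I(a), I(b) and I(c), exactly $r_p$ boxes of $L_p(f)$ have a value smaller than $f(p)$, so the rank of $p$ in $f$ is $r_p$. For $p=Mn$, both numbers are $0$. Therefore $\Phi(f)=(\gamma,r)$.
\end{proof}

\section{Proof of Theorem~\ref{theo:main} and Corollary~\ref{cor:q}}
\label{sec:proof}

\subsection{Proof of Formula~\eqref{eq:fiber}}

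Let $\gamma\in\D_n$. By Proposition~\ref{prop:bijection}, the elements of $\varphi^{-1}(\gamma)$ are obtained, once each, by choosing independently a rank $r_p\in\{0,\dots,k_p\}$ for every $p$. In particular, $\varphi$ is surjective.

Match each position $p<Mn$ with the step $h_{p+1}\to h_p$ of $\gamma$, and the position $Mn$ with the last step $m\to0$. The step matched with $p$ ends at height $h_p$. By Lemma~\ref{lem:history}, it is a fall exactly when $p$ is new. Summing over the ranks, we obtain
\begin{equation}
\label{eq:steps}
\sum_{f\in\varphi^{-1}(\gamma)}w(f)=\prod_{\text{rises }h-1\to h}A_h\prod_{\text{falls }h+m\to h}B_h.
\end{equation}
For every $l\geq1$, the path crosses the level $l-\frac12$ as many times upwards as downwards. The upward crossings are the rises $l-1\to l$. The downward crossings are the falls $h+m\to h$ such that $h+1\leq l\leq h+m$. Consequently,
$$\prod_{\text{rises }h-1\to h}A_h=\prod_{\text{falls }h+m\to h}A_{h+1}\cdots A_{h+m}.$$
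Together with Formula~\eqref{eq:steps}, this gives Formula~\eqref{eq:fiber}, and Theorem~\ref{theo:main} is proved. \qed

\subsection{Proof of Corollary~\ref{cor:q}}
\label{sec:newton}

For $h=Mk+M-s$ with $k\geq 0$ and $s\in[M]$, we specialize
$$a_{h,r}=q^r\ \ (r<k),\qquad a_{h,k}=q^ky+c_s,\qquad b_{h,r}=q^r\ \ (r\leq k).$$
Then $A_h=y_k+c_s$ and $B_h=[k+1]_q$, and the coefficients $\alpha$ of Theorem~\ref{theo:main} become those of Formula~\eqref{eq:alphaq}. We must show that $\sum_{f\in\PP_n}w(f)=\mu_n$ for $n\geq1$.

We work over the field $\mathbb{Q}(q,y,c_1,\dots,c_M)$, with the Newton basis
$$N_k(x)=\prod_{j=1}^{k}\frac{x-y_{j-1}}{[j]_q}\quad(k\geq0),$$
and we put $N_{-1}=0$. We have
\begin{equation}
\label{eq:newton}
(x+c_s)N_k=(y_k+c_s)N_k+[k+1]_qN_{k+1},\qquad \Delta_qN_k=N_{k-1}.
\end{equation}
The first identity is immediate, and so is the second one for $k=0$. For $k\geq1$, the second one follows from $1+qx-y_j=q(x-y_{j-1})$ for $j\geq1$, and from
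$$q^{k-1}(1+qx-y)-(x-y_{k-1})=[k]_q\,\bigl(1+(q-1)x\bigr).$$

Define operators $\Lambda_p$ by $\Lambda_pF=(x+c_{s_p})F$ if $s_p\leq m$, and $\Lambda_pF=\Delta_q((x+c_M)F)$ if $s_p=M$. By the definition of $Q_n$,
\begin{equation}
\label{eq:operators}
\Lambda_{Mn-1}\cdots\Lambda_2\Lambda_1N_0=(x+c_1)\cdots(x+c_m)\,Q_n(x).
\end{equation}
If $h\geq0$ and $h\equiv-p\pmod M$, Formula~\eqref{eq:newton} gives, in both cases,
$$\Lambda_pN_{\lfloor h/M\rfloor}=A_h\,N_{\lfloor(h-1)/M\rfloor}+B_h\,N_{\lfloor(h+m)/M\rfloor}.$$
So the left-hand side of Formula~\eqref{eq:operators} is a sum over the sequences $(h_1,\dots,h_{Mn})$ of nonnegative integers such that $h_1=m$ and $h_{p+1}-h_p\in\{-1,m\}$. The term of such a sequence is $N_{h_{Mn}/M}$, multiplied by $A_{h_p}$ for each $p$ with $h_{p+1}=h_p-1$, and by $B_{h_p}$ for each $p$ with $h_{p+1}=h_p+m$.

Now set $x=y$. Since $N_0=1$ and $N_k(y)=0$ for $k\geq1$, only the sequences with $h_{Mn}=0$ remain, and they correspond to the paths of $\D_n$. As $B_0=1$, the term of a path is the right-hand side of Formula~\eqref{eq:steps}. Hence $\mu_n=\sum_{f\in\PP_n}w(f)=S_n^{(m)}(\alpha)$.

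Finally, Pétréolle, Sokal and Zhu~\cite[Section 9]{PSZ} proved that, for indeterminates $\alpha_m,\alpha_{m+1},\dots$, every minor of $\bigl(S^{(m)}_{i+j}(\alpha)\bigr)_{i,j\geq0}$ is a polynomial with nonnegative integer coefficients. The polynomials of Formula~\eqref{eq:alphaq} have nonnegative integer coefficients, so the last assertion of the corollary follows by substitution. \qed

\begin{rem}
It is observed in~\cite[Section 16.1]{PSZ} that the coefficients of Conjecture~\ref{conj:psz} resemble those found there for products of rising factorials. Theorem~\ref{theo:main} accounts for this. Take $q=1$ above, and change $A_h$ and $B_h$ into $1$ whenever $M$ divides $h$. For $s_p=M$, the operator $\Lambda_p$ becomes $N_k\mapsto N_{k-1}+N_k$, which is the shift $F(x)\mapsto F(x+1)$. The same computation then gives
$$S_n^{(m)}(\alpha)=\prod_{s=1}^m(y+c_s)(y+c_s+1)\cdots(y+c_s+n-1).$$
\end{rem}

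\section{Proof of Theorem~\ref{theo:asymptotics}}
\label{sec:asymptotics}

In this section, $m\geq2$ and $y>0$. Powers and logarithms have their principal values. Let $\Sigma$ be the closed sector $|\arg z|\leq\pi/M$. Since $M\geq3$, we have $\cot(\pi/M)>0$, and $\re z\geq|z|/2$ on $\Sigma$. We are going to write the constant $\G_1^{[m]}=1$ as an integral of eigenfunctions of the operator that appears in Formula~\eqref{eq:gandhi}.

\subsection{The eigenfunctions}

Let
$$K(x,y)=y^{-M}\prod_{j\geq0}\left(1+\frac{x}{(y+j)^M}\right)^{-1}.$$
This function is meromorphic in $x$, with simple poles at $x_j=-(y+j)^M$ for $j\geq0$. We denote the residue at $x_j$ by $\kappa_j$. Comparing the products for $y$ and $y+1$, we find
\begin{equation}
\label{eq:eigen}
(y+1)^MK(x,y+1)-y^MK(x,y)=x\,K(x,y).
\end{equation}

\begin{lem}
\label{lem:K}
Uniformly as $z\to\infty$ in $\Sigma$,
\begin{equation}
\label{eq:K}
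2\sin\bigl(\pi(y-z)\bigr)\,K(-z^M,y)\sim\frac{(2\pi)^{M/2}}{\Gamma(y+1)^M}\,z^{M(y-1/2)}\,e^{-\pi z\cot(\pi/M)}.
\end{equation}
Consequently, $\kappa_j$ tends to $0$ exponentially fast, and as $x\to+\infty$,
\begin{equation}
\label{eq:Kreal}
K(x,y)\sim\frac{(2\pi)^{M/2}}{\Gamma(y+1)^M}\,x^{y-1/2}\exp\left(-\frac{\pi x^{1/M}}{\sin(\pi/M)}\right).
\end{equation}
\end{lem}

\begin{proof}
The $M$-th roots of unity $\omega$ have sum $0$, so the Weierstrass product of the Gamma function gives
$$\Gamma(y+1)^MK(-z^M,y)=\prod_{\omega^M=1}\Gamma(y-\omega z).$$
Let $\theta_l=2\pi l/M-\pi$ for $l\in[m]$. By the reflection formula, the right-hand side is
$$\frac{\pi}{\sin(\pi(y-z))\,\Gamma(1-y+z)}\prod_{l=1}^m\Gamma(y+e^{\ii\theta_l}z).$$
For $z\in\Sigma\setminus\{0\}$, we have $|\theta_l+\arg z|\leq\pi-\pi/M$, so Stirling's formula applies uniformly to each factor. Moreover,
$$\sum_l\theta_l=0,\qquad\sum_le^{\ii\theta_l}=1,\qquad\sum_l\ii\theta_le^{\ii\theta_l}=-\pi\cot(\pi/M),$$
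where the last equality comes from $\sum_{l=1}^ml\sin(2\pi l/M)=-\frac M2\cot(\pi/M)$. Therefore
$$\prod_{l=1}^m\Gamma(y+e^{\ii\theta_l}z)\sim(2\pi)^{m/2}\,z^{z+m(y-1/2)}\,e^{-z-\pi z\cot(\pi/M)}.$$
Dividing by $\Gamma(1-y+z)\sim(2\pi)^{1/2}z^{z+1/2-y}e^{-z}$ yields Formula~\eqref{eq:K}. The decay of $\kappa_j$ is obtained by evaluating this formula at $z=y+j$. For Formula~\eqref{eq:Kreal}, we take $z=x^{1/M}e^{\ii\pi/M}$ and pass to absolute values, using $K(x,y)>0$ and $|2\sin(\pi(y-z))|\sim e^{\pi\im z}$.
\end{proof}

\subsection{An auxiliary series}

For $\re z>-1$ and $\re s\geq0$, let
$$T(s,z)=\prod_{l\geq1}\left(1-\frac{z^M}{(z+s+l)^M}\right),\qquad
U(z)=z+\sum_{k\geq0}\bigl(1-T(k,z)\bigr).$$
Locally uniformly in $z$, we have $1-T(s,z)=O(|s|^{-m})$ as $s\to\infty$ with $\re s\geq0$. Since $m\geq2$, the function $U$ is holomorphic for $\re z>-1$. It satisfies $U(\bar z)=\overline{U(z)}$.

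\begin{lem}
\label{lem:U}
We have $U(z)=O(|z|^{M/m})$ as $z\to\infty$ in $\Sigma$. Along every ray of $\Sigma$ issuing from the origin,
$$U(z)\sim\Gamma(1-1/m)\,m^{-1/m}\,z^{M/m}.$$
\end{lem}

\begin{proof}
Let $z\in\Sigma$ with $|z|\geq1$. The letter $C$ denotes constants that depend only on $m$.

Let $\re s>0$ and $u=z+s$. For every $M$-th root of unity $\omega$ and every real $0\leq t\leq 1$, we have $\re(t\omega z)\leq\re z$, hence $\re(u-t\omega z)\geq\re s$. In particular, $(z/u)^M$ is not a real number $\geq1$. So $\ell(s)=\log(1-(z/u)^M)$ is holomorphic for $\re s>0$, and $|\im\ell(s)|<\pi$. From
$$\ell'(s)=\sum_{\omega^M=1}\frac1{u-\omega z}-\frac Mu=\frac{Mz^M}{u(u^M-z^M)},$$
we obtain
\begin{equation}
\label{eq:derivative}
|\ell'(s)|\leq\frac{2M}{\re s},\qquad\text{and}\qquad
|\ell'(s)|\leq\frac{2M|z|^M}{|u|^{M+1}}\ \text{ if }|u|\geq2|z|.
\end{equation}
Comparing the sum $\sum_{l\geq1}\ell(s+l)$ with an integral, we can write $T(s,z)=e^{I(s)+R(s)}$, where
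$$I(s)=\int_0^\infty\ell(s+v)\,dv,\qquad R(s)=\int_0^\infty(v-\lfloor v\rfloor)\,\ell'(s+v)\,dv.$$

We first bound $R$. Splitting its integral at $v=1$ and $v=2|z|$, and using Formula~\eqref{eq:derivative}, we get $|R(s)|\leq2M\log|z|+C$. If $s=\tau z$ with $\tau\geq1$, then $|z+s+v|$ is at least $2|z|$ and at least $\tau|z|/2+v$, so the second bound of Formula~\eqref{eq:derivative} gives
\begin{equation}
\label{eq:R}
|R(\tau z)|\leq C\tau^{-M}\qquad(\tau\geq1).
\end{equation}

Next, $I'=-\ell$, and $I(\tau z)\to0$ as $\tau\to+\infty$. Hence, for $\tau>0$,
$$I(\tau z)=z\,g(\tau),\qquad\text{where }g(\tau)=\int_\tau^\infty\log\bigl(1-(1+v)^{-M}\bigr)\,dv.$$
The function $g$ is negative and increasing, and $g(\tau)\sim-\tau^{-m}/m$ at infinity. Since $|\im\ell|<\pi$, the function $\re I$ is $\pi$-Lipschitz on vertical lines. So, for $0<\tau\leq1$ and $t\in\mathbb{R}$,
\begin{equation}
\label{eq:vertical}
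|T(\tau z+\ii t,z)|\leq C|z|^{2M}e^{g(1)|z|/2+\pi|t|}\leq Ce^{\pi|t|}.
\end{equation}
By continuity, this also holds for $\tau=0$.

The function $F(s)=1-T(s,z)$ is holomorphic on a neighborhood of the half-plane $\re s\geq0$, and is $O(|s|^{-m})$ there for fixed $z$. The Abel--Plana formula (see~\cite[Chapter 8]{Olver}) therefore gives
$$\sum_{k\geq0}F(k)=\int_0^\infty F(s)\,ds+\frac{F(0)}2+\ii\int_0^\infty\frac{F(\ii t)-F(-\ii t)}{e^{2\pi t}-1}\,dt.$$
We claim that the last two terms are bounded by $C$. For $F(0)$ and for the part $t\geq1$ of the integral, this follows from Formula~\eqref{eq:vertical}. For $|t|\leq1$, Formula~\eqref{eq:derivative} gives
$$|F'(\ii t)|\leq|T(\ii t,z)|\sum_{l\geq1}|\ell'(\ii t+l)|\leq C\,(1+\log|z|)\,|T(\ii t,z)|,$$
which is at most $C$ by the first inequality of Formula~\eqref{eq:vertical}. So $|F(\ii t)-F(-\ii t)|\leq Ct$ for $0\leq t\leq1$, and the claim follows.

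In the first integral, the decay of $F$ allows us to rotate the path of integration onto the ray $s=\tau z$. With $\tau=|z|^{1/m}v$, we obtain
$$U(z)=z\,|z|^{1/m}\int_0^\infty\bigl(1-e^{zg(\tau)+R(\tau z)}\bigr)\,dv+O(|z|).$$
The integrand is bounded by $C$, by Formula~\eqref{eq:vertical} if $\tau\leq1$, and by Formula~\eqref{eq:R} and $g<0$ if $\tau\geq1$. If $v\geq1$, then $|zg(\tau)|+|R(\tau z)|\leq Cv^{-m}$. So the integrand is bounded by $C\min(1,v^{-m})$, which proves the first assertion.

If $z\to\infty$ with $\arg z=\theta$, the integrand tends to $1-\exp(-\lambda v^{-m})$, where $\lambda=e^{\ii\theta}/m$. The second assertion follows by dominated convergence, because
$$\int_0^\infty\bigl(1-e^{-\lambda v^{-m}}\bigr)\,dv=\Gamma(1-1/m)\,\lambda^{1/m}\qquad(\re\lambda>0).\qedhere$$
\end{proof}

\subsection{An integral representation}

For $x>0$, let
$$W(x)=\frac1\pi\im U\bigl(x^{1/M}e^{\ii\pi/M}\bigr).$$
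This function does not depend on $y$, and it is bounded on bounded intervals. By Lemma~\ref{lem:U} and the reflection formula, as $x\to+\infty$,
\begin{equation}
\label{eq:W}
W(x)\sim\frac{\Gamma(1-1/m)\sin(\pi/m)}{\pi\,m^{1/m}}\,x^{1/m}=\frac{x^{1/m}}{m^{1/m}\,\Gamma(1/m)}.
\end{equation}

\begin{prop}
\label{prop:integral}
For all $n\geq1$ and $y>0$,
$$\G_n^{[m]}(y)=\int_0^\infty x^{n-1}\,W(x)\,K(x,y)\,dx.$$
\end{prop}

\begin{proof}
The integrals converge absolutely by Formulas~\eqref{eq:Kreal} and~\eqref{eq:W}. By Formula~\eqref{eq:eigen}, they satisfy the recurrence~\eqref{eq:gandhi}. So it suffices to treat the case $n=1$.

For $k\geq0$, let $E_k(x)=\prod_{l>k}\bigl(1+x/(y+l)^M\bigr)$. The function $E_k(x)K(x,y)$ is the reciprocal of a polynomial of degree $k+1$ in $x$, and it equals $1/(x+y^M)$ if $k=0$. Summing its residues, we find
\begin{equation}
\label{eq:residues}
\sum_{j\geq0}\kappa_jE_k(x_j)=\delta_{k,0}.
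\end{equation}
On the other hand, $E_k(x_j)$ equals $0$ if $k<j$, and $T(k-j,y+j)$ if $k\geq j$. In both cases $0\leq E_k(x_j)\leq1$, and we have
$$\sum_{k\geq0}\bigl(1-E_k(x_j)\bigr)=U(y+j)-y.$$
By Lemmas~\ref{lem:K} and~\ref{lem:U}, the double series $\sum_{j,k}\kappa_j(1-E_k(x_j))$ is thus absolutely convergent. Let $\kappa=\sum_j\kappa_j$. If we sum over $j$ first, Formula~\eqref{eq:residues} turns this series into $\sum_{k\geq0}(\kappa-\delta_{k,0})$. Its convergence forces $\kappa=0$, and its sum is then $-1$. If we sum over $k$ first, we deduce
\begin{equation}
\label{eq:minusone}
\sum_{j\geq0}\kappa_j\,U(y+j)=-1.
\end{equation}

The map $z\mapsto x=-z^M$ sends the interior of $\Sigma$ conformally onto the plane slit along the nonnegative real axis. Define $V$ on this slit plane by $V(-z^M)=U(z)$. The ray $\arg z=\pi/M$ corresponds to the lower side of the slit, so
$$V(x+\ii0)-V(x-\ii0)=-2\pi\ii\,W(x)\qquad(x>0).$$
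Let $J$ be a positive integer. We integrate $V(x)K(x,y)$ along the boundary of the slit disk of radius $(y+J+\frac12)^M$ centered at $0$. The integrand is bounded near $0$. On the circular part, $z$ is at distance at least $\frac12$ from $y+\mathbb{Z}$, so $|\sin(\pi(y-z))|$ is bounded away from $0$. By Lemmas~\ref{lem:K} and~\ref{lem:U}, the contribution of this part tends to $0$ as $J\to\infty$. The residue theorem then gives
$$-\int_0^\infty W(x)\,K(x,y)\,dx=\sum_{j\geq0}\kappa_j\,U(y+j),$$
and we conclude by Formula~\eqref{eq:minusone}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:asymptotics}]
Let $\sigma=\pi/\sin(\pi/M)$. By Formulas~\eqref{eq:Kreal} and~\eqref{eq:W}, the integrand of Proposition~\ref{prop:integral} equals
$$\frac{(2\pi)^{M/2}}{m^{1/m}\,\Gamma(1/m)\,\Gamma(y+1)^M}\;x^{\nu-1}e^{-\sigma x^{1/M}}\bigl(1+\eta(x)\bigr),$$
where $\eta$ does not depend on $n$ and tends to $0$ at infinity. Moreover,
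$$\int_0^\infty x^{\nu-1}e^{-\sigma x^{1/M}}\,dx=M\,\Gamma(M\nu)\,\sigma^{-M\nu}.$$
For every fixed $X>0$, the interval $(0,X)$ contributes $O(X^n)$ to both integrals, which is negligible compared with $\Gamma(M\nu)\sigma^{-M\nu}$. Since $\sup_{x\geq X}|\eta(x)|$ can be made arbitrarily small, the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Carlitz} L.~Carlitz, \emph{A conjecture concerning Genocchi numbers}, Norske Vid. Selsk. Skr. (Trondheim) (1971), no.~9.

\bibitem{Dom} M.~Domaratzki, \emph{Combinatorial interpretations of a generalization of the Genocchi numbers}, J. Integer Seq. \textbf{7} (2004), Article 04.3.6.

\bibitem{Dumont} D.~Dumont, \emph{Interprétations combinatoires des nombres de Genocchi}, Duke Math. J. \textbf{41} (1974), 305--318.

\bibitem{DR} D.~Dumont and A.~Randrianarivony, \emph{Dérangements et nombres de Genocchi}, Discrete Math. \textbf{132} (1994), 37--49.

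\bibitem{Flajolet} P.~Flajolet, \emph{Combinatorial aspects of continued fractions}, Discrete Math. \textbf{32} (1980), 125--161.

\bibitem{FV} J.~Françon and G.~Viennot, \emph{Permutations selon leurs pics, creux, doubles montées et double descentes, nombres d'Euler et nombres de Genocchi}, Discrete Math. \textbf{28} (1979), 21--35.

\bibitem{Gandhi} J.~M. Gandhi, \emph{A conjectured representation of Genocchi numbers}, Amer. Math. Monthly \textbf{77} (1970), 505--506.

\bibitem{Han} G.-N. Han, \emph{Escaliers évalués et nombres classiques}, Actes du 24e Séminaire Lotharingien, Publ. I.R.M.A. Strasbourg, 1993.

\bibitem{HZ} G.-N. Han and J.~Zeng, \emph{$q$-Polynômes de Gandhi et statistique de Denert}, Discrete Math. \textbf{205} (1999), 119--143.

\bibitem{HMZ} D.~Hanely, E.~Muçllari and V.~Zadorozhnyy, \emph{A general triangle generation of the $d$-dimensional Genocchi numbers}, arXiv:2611.28407 (2026).

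\bibitem{Olver} F.~W.~J. Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974.

\bibitem{PSZ} M.~Pétréolle, A.~D. Sokal and B.-X. Zhu, \emph{Lattice paths and branched continued fractions: an infinite sequence of generalizations of the Stieltjes--Rogers and Thron--Rogers polynomials, with coefficientwise Hankel-total positivity}, Mem. Amer. Math. Soc. \textbf{291} (2023), no.~1450; arXiv:1807.03271.

\bibitem{RS} J.~Riordan and P.~R. Stein, \emph{Proof of a conjecture on Genocchi numbers}, Discrete Math. \textbf{5} (1973), 381--388.

\bibitem{SZ} A.~D. Sokal and J.~Zeng, \emph{Some multivariate master polynomials for permutations, set partitions, and perfect matchings, and their continued fractions}, Adv. in Appl. Math. \textbf{138} (2022), 102341.

\bibitem{Viennot} G.~Viennot, \emph{Interprétations combinatoires des nombres d'Euler et de Genocchi}, Séminaire de Théorie des Nombres de Bordeaux (1980--1981), exposé no.~11.

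\end{thebibliography}

\end{document}
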